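\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\grav}{\mathrm{grav}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

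\title[The global Chern-Simons partition function]{A short proof of the metric independence of the global Chern-Simons partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mnev and Wernli constructed a volume form on the smooth irreducible stratum $\M'$ of the moduli space of flat connections on a framed 3-manifold, the global partition function of perturbative Chern-Simons theory. They proved that its cohomology class does not depend on the metric. We give a short proof of this theorem, for the same volume form and with the same primitive.

We expand around the universal connection, apply Stokes' theorem to the resulting sum over graphs, and take a Berezin integral. This produces a single closed form on a formal neighborhood of the zero-section in $T\M'\times\Met$. It restricts to the global partition function on the zero-section and to the perturbative one on the fibers, so it also yields the horizontality theorem of Mnev and Wernli. The proof needs neither a separate gauge-fixing connection nor homological perturbation of the Grothendieck connection.
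\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stationary phase expansion of the Chern-Simons path integral at an acyclic flat connection is an invariant of framed 3-manifolds. This is due to Witten \cite{Wit89} at one loop and to Axelrod and Singer \cite{AS92}, \cite{AS94} at all orders. Mnev and Wernli \cite{MW1} extended the result to smooth families of irreducible flat connections, where the expansion becomes a volume form on the moduli space. The purpose of this paper is to give a shorter proof of their theorem.

\subsection{Perturbative and global partition functions}
Let $M$ be a closed oriented 3-manifold with a framing. Let $G$ be a compact simply connected Lie group, and let $\langle\,,\rangle$ be a nondegenerate invariant symmetric pairing on its Lie algebra $\g$. Throughout, we abbreviate
\[ h=-i\hbar . \]
A flat connection $A$ on $M\times G$ is \emph{irreducible} if $H^0_A=0$, where $H^\bullet_A$ is the cohomology of $(\Omega^\bullet(M,\g),d_A)$. It is \emph{smooth} if the induced $L_\infty$ operations on $H^\bullet_A$ vanish. We write $\M'$ for the moduli space of smooth irreducible flat connections and work on one component, of dimension $n$.\footnote{As in \cite{MW1}, we fix an orientation of $\M'$ and treat $e^{\frac i\hbar S_{CS}}$ as a constant prefactor attached to the component.}

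Given a metric $g$, the \emph{perturbative partition function} \cite{CM10}, \cite{MW1} is the formal volume form on $H^1_A$ given by
\begin{equation}\label{Z}
Z_A(\sfa)=e^{\frac i\hbar S_{CS}(A)}\,e^{\frac{\pi i}{4}\psi_A}\,\tau_A^{1/2}\,
\exp\sum_\Gamma\frac{h^{l(\Gamma)-1}}{|\mathrm{Aut}\,\Gamma|}\,\Phi_\Gamma(\sfa).
\end{equation}
Here:
\begin{itemize}
\item $\psi_A$ is the eta invariant and $\tau_A$ the Ray-Singer torsion;
\item $\Gamma$ is a connected trivalent graph with leaves and $l(\Gamma)$ loops;
\item $\Phi_\Gamma$ is a configuration space integral, with the Hodge propagator on edges and the harmonic form $\sfa$ on leaves.
\end{itemize}

The Feynman rules in \eqref{Z} have a natural extension with values in differential forms on $\M'\times\Met$.\footnote{Here $\Met$ stands for an arbitrary finite-dimensional smooth family of metrics.} The \emph{global partition function} $Z^\glob\in\Omega^n(\M')$ is obtained by putting harmonic 2-forms on the leaves and contracting them with the differentials along $\M'$. If the differentials along $\Met$ are kept, the same rule gives an $n$-form $\check Z^{\glob}$ on $\M'\times\Met$ whose slices are the forms $Z^\glob$. The precise formula is Definition \ref{def glob}. The superscript ``ren'' indicates multiplication by
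\begin{equation}\label{ren}
e^{\frac i\hbar c(\hbar)\frac{S_\grav}{2\pi}},
\end{equation}
where $S_\grav$ is the Chern-Simons action of the Levi-Civita connection in the given framing.

\subsection{Metric independence -- the main result}
\begin{thm}[{\cite[Sections 1.4 and 5.5]{MW1}}]\label{thm metric}
There is a series $c(\hbar)\in\frac{\dim G}{24}\hbar+\hbar^2\R[[\hbar^2]]$, depending only on $\g$ and its pairing, for which $\check Z^{\glob,\ren}$ is a closed form on $\M'\times\Met$. In particular, along any smooth path of metrics $g_t$,
\begin{equation}\label{metric}
\frac{d}{dt}Z_t^{\glob,\ren}=-i\hbar\,d_{\M'}R_t^\glob ,
\end{equation}
where $-i\hbar\,dt\wedge R^\glob_t$ is the $dt$-component of $\check Z^{\glob,\ren}$. Thus the cohomology class of $Z^{\glob,\ren}$, and its integral over each compact component of $\M'$, is an invariant of the framed manifold $M$.
\end{thm}

\subsection{Dependence on the flat connection}
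The same argument gives the other principal theorem of \cite{MW1}. Let $\phi(A,-)\colon H^1_A\to\M'$ be the sum-over-trees exponential map. The \emph{Grothendieck connection} $\nabla^G$ is the flat connection on a neighborhood of the zero-section in $T\M'$ whose leaves are the fibers of $\phi$. Let $\Delta$ be the BV Laplacian on formal half-densities on $H^\bullet_A[1]$. Those of degree zero are the formal volume forms on $H^1_A$.

\begin{thm}[{\cite[Section 1.2]{MW1}}]\label{thm horiz}
There are explicit formal half-densities $R$, $R_1$, $R_2$ of degree $-1$, depending smoothly on $A\in\M'$, with the following properties.
\begin{enumerate}[(a)]
\item If $\alpha\in H^1_A$ is a formal variable and $B$ is the differential of $\phi(A,-)$ at $\alpha$, then
\[ \det(B^\vee)\circ Z_{\phi(A,\alpha)}(B\sfa)=Z_A(\alpha+\sfa)-i\hbar\,\Delta R(A,\alpha;\sfa). \]
\item $\nabla^GZ=-i\hbar\,\Delta R_1$, where $R_1$ is a 1-form on $\M'$.
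\item The Taylor expansion of $\phi(A,-)^*Z^\glob$ is $Z_A+i\hbar\,\Delta R_2$.
\end{enumerate}
Apart from the prefactor $e^{\frac i\hbar S_{CS}}$, both $R_1$ and $R_2$ are power series in $\hbar$.
\end{thm}

\subsection{Outline of the proof}
Both theorems are read off from the next one. Let $\TT$ be the formal neighborhood of the zero-section in $T\M'\times\Met$.

\begin{thm}\label{thm Omega}
There is a closed $n$-form $\Omega$ on $\TT$ which restricts to $\check Z^{\glob,\ren}$ on the zero-section and to $Z^\ren_A$ on each fiber.
\end{thm}

The construction has three steps.
\begin{enumerate}
\item The flat connections assemble into a universal connection on $M\times\M'\times\Met$. The extended propagator is a homotopy for its covariant derivative, up to one curvature term (Lemma \ref{lem homotopy}).
\item In Stokes' formula the curvature term simply attaches a leaf to a graph. This gives an equation $\delta\check Z=h\Delta\check Z$ directly on the moduli space (Theorem \ref{thm dQME}).
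\item The Berezin integral over $H^2_A$ turns $\delta-h\Delta$ into the de Rham differential of $\TT$ (Section \ref{ss closed}).
\end{enumerate}

\subsection{Comparison to earlier work}
The proof in \cite{MW1}, reviewed in \cite{MW2}, first develops a ``desynchronized'' theory in which a second flat connection $A'$ fixes the gauge, and proves a master equation on the space of triples $(A,A',g)$. That equation is then reduced to the moduli space, with a correction term because the harmonic directions are not integrable. Finally it is rewritten in terms of $\nabla^G$ and globalized by homological perturbation, following \cite{BCM12}. Here Lemma \ref{lem homotopy} replaces the desynchronization and the reduction, and the Berezin integral replaces the globalization. The auxiliary statements of \cite{MW1} about $A'\neq A$ are not needed, and we do not reprove them. We take only definitions from \cite{MW1}.

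The closest precursor of our approach is Axelrod's announcement \cite{Axe95}. It proposes a closed form on the product of the moduli space with $\Met$, built from the natural connection and a Berezin integral over harmonic 2-forms, and defers the details of the proof. Closed forms attached to families of gauge conditions also appear in \cite{MS17}. The odd Fourier transform goes back to \cite{Wit90}, \cite{Sch93}, and the universal connection to \cite{AtS84}. Our treatment of the boundary of configuration spaces follows \cite{AS94}, \cite{Kon94}, \cite{BC98}. The two analytic Lemmas \ref{lem boundary} and \ref{lem torsion} are variants of statements in \cite[Section 4]{AS94} and \cite[Appendix D]{MW1}. We prove them in Appendix \ref{app}.

\section{Hodge theory over the moduli space}

In this section we introduce the universal connection and its propagator. For a flat connection $A$ and a metric $g$, we write $d=d_A$, $d^*$ for its adjoint, $\square$ for the Laplacian and $P$ for the harmonic projector. We set $\Gr=(\square+P)^{-1}$ and $K=d^*\Gr$, so that $dK+Kd=1-P$.

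\subsection{Charts}
We use Kuranishi's local model at an irreducible $A$, see \cite{Kur65}, \cite[Section 4.2]{DK90}. For a small harmonic 1-form $\sfa$, the equation
\begin{equation}\label{beta}
\beta=\sfa-\tfrac12K[\beta,\beta]
\end{equation}
has a unique small solution, analytic in $\sfa$. The connection $A+\beta$ is flat exactly when $P[\beta,\beta]=0$. These flat connections, modulo the finite stabilizer of $A$, form a neighborhood of $[A]$ in the moduli space.

The Taylor coefficients of $P[\beta,\beta]$ are the induced $L_\infty$ operations. For smooth $A$, the map $\phi(A,\sfa)=[A+\beta(\sfa)]$ is therefore a chart (in general, an orbifold chart). On it, $H^0=0$ and $\dim H^1\le n$ by semicontinuity. The tangent vectors to the chart lie in $\ker K$, while
\begin{equation}\label{slice}
Kd_{A+\beta}\gamma=(1+K\ad_\beta)\gamma\neq0\qquad\text{for }0\ne\gamma\in\Omega^0(M,\g).
\end{equation}
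Hence the tangent space maps isomorphically to $H^1_{A+\beta}$. In particular the cohomology has constant rank, and all points of the chart are unobstructed.

\subsection{The universal connection}
Let $\B$ be the product of a chart with $\Met$, and let $\delta$ be its de Rham differential. We work in $\Omega^\bullet(M\times\B,\g)$, adjoining graded parameters when needed. All signs follow the Koszul rule for the total degree. In particular $\int_M$ is an odd operator, linear over scalars placed on the right. We put $(u,v)=\int_M\langle u,v\rangle$.

Set
\[ \theta=-K\delta A,\qquad \nabla=\delta+\ad_\theta,\qquad D=d+\nabla . \]
The curvature $F$ of the connection $A+\theta$ on $M\times\B$ has no component of degree two along $M$. Its mixed component is $\delta A+d\theta=P\delta A$. Since $H^0_A=0$, this is the only extension of $A$ with harmonic mixed curvature, so it is compatible with gauge transformations and changes of chart. We have
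\begin{equation}\label{F}
D^2=\ad_F,\qquad DF=0,\qquad KF=0,\qquad (F,F)=0,
\end{equation}
the last identity for degree reasons.

To avoid signs we use an odd constant $\ep$. Then $\ep\delta$ and $\ep D$ are even derivations, and
\begin{equation}\label{leibniz}
\ep\delta(u,v)=(\ep Du,v)+(u,\ep Dv).
\end{equation}
In particular, $(u,Dv)=(v,Du)$ when $u,v$ are odd and $(u,v)$ is constant on $\B$.

Choose a local oriented frame $e_1,\dots,e_n$ of harmonic 1-forms, and harmonic 2-forms $e^j$ with $(e_k,e^j)=\delta_k^j$. Then $P\delta A=\zeta^je_j$, where $\zeta^j$ is the dual coframe on $\M'$. Repeated indices are always summed.

\subsection{The extended propagator}
For a harmonic form $e$, define
\begin{equation}\label{hats}
\wh K=\sum_{k\ge0}(-K\nabla)^kK,\qquad
\wh e=\sum_{k\ge0}(-K\nabla)^ke=e-\wh KDe .
\end{equation}
The sums are finite because $K$ lowers the degree along $M$. From $Kd^*=0$ we get
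\begin{equation}\label{Khat}
\wh K=\sum_{k=0}^2K\big(-[\nabla,d^*]\Gr\big)^k ,
\end{equation}
so $\wh K$ contains no derivatives along $\B$. Put $\wh PJ=\wh e_j(\wh e^{\,j},J)+\wh e^{\,j}(\wh e_j,J)$. We denote the coexact forms by $L=\im K$ and the coclosed forms by $L^\perp=\ker K$. Then $L\subset L^\perp$ and $(L,L^\perp)=0$.

\begin{lem}\label{lem homotopy}
\begin{enumerate}[(a)]
\item $\ker\wh K=L^\perp$ and $\wh KD\wh K=\wh K$. For harmonic $e,e'$ one has $\wh e,\,D\wh e\in L^\perp$ and $(\wh e,\wh e\,')=(e,e')$.
\item $(J,\wh KJ')$ is symmetric in even $J,J'$.
\item $D\wh K+\wh KD=1-\wh P+\wh K\,\ad_F\,\wh K$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\wh K=(1+K\nabla)^{-1}K$ has kernel $L^\perp$ and image in $L$. For $u\in L$ we have $Kdu=u$, hence $\wh KDu=u$. Since $\wh e-e\in L$, this gives (a). It also shows that $J-D\wh KJ\in L^\perp$ for every $J$. Thus $(J,\wh KJ')=(D\wh KJ,\wh KJ')$, which is symmetric by \eqref{leibniz}.

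Both sides of (c) are linear over forms on $\B$. As $J-D\wh KJ\in L^\perp$, it suffices to evaluate them on the forms $\wh e$, and on $u$ and $Du$ for $u\in L$. By (a) and \eqref{leibniz}, $\wh P$ fixes $\wh e$ and kills $u$ and $Du$. So both sides give $0$, $u$ and $Du+\wh K[F,u]$, respectively.
\end{proof}

Define the 2-form $\eta$ by $(\wh KJ)(x)=\int_y\eta(x,y)J(y)$. Part (b) says that $\eta^{ab}(x,y)=-\eta^{ba}(y,x)$. Introduce the odd forms
\[ u_j=\wh e_j,\qquad v_j=\ep\,\wh e^{\,j},\qquad\text{so that}\qquad \ep\wh PJ=u_j(v_j,J)+v_j(u_j,J). \]
For $x\ne y$, part (c) reads
\begin{equation}\label{Deta}
\begin{gathered}
\ep D\eta(x,y)=u_j(x)v_j(y)+v_j(x)u_j(y)+\kappa(x,y),\\
\kappa(x,y)=-\int_p\eta(x,p)\,\ad_{\ep F(p)}\,\eta(p,y).
\end{gathered}
\end{equation}

\subsection{Behavior on the diagonal}
Let $C_V$ be the compactified configuration space of $V$ points in $M$ \cite[Section 5]{AS94}. It is a compact manifold with corners, and the maps that forget points are smooth. Its codimension one faces correspond to the sets $\Sigma$ of at least two points. The interior of such a face fibers over the configurations in which $\Sigma$ is merged to a single point $x$. The fiber consists of the configurations of $\Sigma$ in $T_xM$ modulo translations and dilations. In particular, $\partial C_2$ is the bundle of unit vectors $w\in TM$.

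The bundle $TM$ over $M\times\B$ has a metric connection $\nabla^T$, which is Levi-Civita along $M$ and $\delta+\frac12g^{-1}\delta g$ along $\B$. Let $\mathcal R$ be its curvature. The angular form
\[ \lambda=\frac1{8\pi}\varepsilon_{ijk}\,w^i\big(\nabla^Tw^j\,\nabla^Tw^k+\mathcal R^{jk}\big) \]
is closed, and odd under $w\mapsto-w$.

\begin{lem}\label{lem boundary}
\begin{enumerate}[(a)]
\item The form $\eta$ extends smoothly to $C_2\times\B$. Its boundary value is $\lambda\cdot\mathrm{id}+\rho$, where $\rho\in\Omega^2(M\times\B,\wedge^2\g)$ is the regular part of $\eta$ on the diagonal.
\item The form $\ep D\rho$ is given by the right hand side of \eqref{Deta} with $y=x$.
\end{enumerate}
\end{lem}

Let $f_{abc}$ be the structure constants of $\g$, and let $T(u)=\frac12\int_Mf_{abc}u^a\rho^{bc}$ be the tadpole graph with leaf $u$.

\begin{lem}\label{lem torsion}
One has $\ep\delta\log\tau^{1/2}(e_1,\dots,e_n)=(e^j,\ep\nabla e_j)+T(\ep F)$.
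\end{lem}

Both lemmas are proved in Appendix \ref{app}.

\section{The extended partition function}

In this section we define the sum over graphs as a differential form on $\B$ and compute its differential.

\subsection{Feynman rules and Stokes' formula}
For an odd form $\sfb$, put
\begin{equation}\label{Feyn}
\F(\sfb)=\sum_{V\ge0}\frac1{V!\,h^V}\int_{C_V}
\Big\langle\prod_{k=1}^V\tfrac16f_{abc}\Phi^a\Phi^b\Phi^c(x_k)\Big\rangle .
\end{equation}
Here the brackets denote the sum over Wick contractions of the odd symbols $\Phi$:
\begin{itemize}
\item a pair at distinct points (an edge) gives $h\eta^{ab}(x_k,x_l)$;
\item a pair at one point (a short loop) gives $h\rho^{ab}(x_k)$;
\item an uncontracted $\Phi$ (a leaf) gives $\sfb$.
\end{itemize}
Thus contracting $\Phi$ with $\frac1h(\Phi,J)$ produces $-\wh KJ$. The series $\F$ is the exponential of the sum over connected graphs, as in \eqref{Z}. Only finitely many graphs contribute to a given order in $h$ and $\sfb$. We write $\partial_u$ for the derivative in $\sfb$ along an odd form $u$.

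\begin{prop}\label{prop Stokes}
There is a series $c_1(h)\in h\R[[h^2]]$, depending only on $\g$ and its pairing, such that
\begin{equation}\label{Stokes}
\ep\delta\F=\partial_X\F+h\,\partial_{u_j}\partial_{v_j}\F
-\Big(\frac{(\ep F,[\sfb,\sfb])}{2h}+T(\ep F)+c_1\,\ep\delta S_\grav\Big)\F,
\end{equation}
where $X=\ep\big(F+D\sfb-\wh K[F,\sfb]\big)$.
\end{prop}

\begin{proof}
The integrand is smooth on $C_V\times\B$, and the tensor $f$ is invariant. By Stokes' theorem, $\ep\delta\F$ is the sum of the boundary integrals and of the terms in which $\ep D$ acts on one leaf, edge or short loop.

\textbf{Step 1.} (Interior terms.) The leaves give $\partial_{\ep D\sfb}\F$. On edges and short loops we use \eqref{Deta} and Lemma \ref{lem boundary}(b). The finite rank part cuts the edge into two leaves and gives $h\,\partial_{u_j}\partial_{v_j}\F$. Let $\F_\kappa$ be the contribution of $\kappa$.

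To compute it, view $\partial_{\ep F}\F$ as the sum over graphs with one extra vertex $\frac1{2h}(\ep F,[\Phi,\Phi])$, and integrate over that vertex first. If both of its $\Phi$'s are contracted with other vertices, we get an edge or a short loop decorated by $\kappa$. If exactly one is, we get a leaf $-\wh K[\ep F,\sfb]=\ep\wh K[F,\sfb]$. Otherwise the vertex is a connected component by itself. Therefore
\[ \partial_{\ep F}\F=\F_\kappa+\partial_{\ep\wh K[F,\sfb]}\F+\Big(\frac{(\ep F,[\sfb,\sfb])}{2h}+T(\ep F)\Big)\F . \]
This accounts for all terms of \eqref{Stokes} except the one with $c_1$.

\textbf{Step 2.} (Boundary terms.) Consider the face where $\Sigma$ collapses to $x$. An edge inside $\Sigma$ carries $\lambda\cdot\mathrm{id}+\rho(x)$. We may therefore first contract some pairs at distinct points of $\Sigma$ using $\lambda\cdot\mathrm{id}$, and then treat the remaining $\Phi$'s of $\Sigma$ as a single vertex at $x$. Only the factors $\lambda$ vary along the fiber of the face.

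Let $|\Sigma|=2$. With zero or two $\lambda$-edges, the integral over the fiber $S^2$ vanishes by antipodal symmetry. With one $\lambda$-edge, the new vertex is a multiple of $\langle[\Phi,\Phi],[\Phi,\Phi]\rangle$, which is zero by the Jacobi identity.

Let $|\Sigma|\ge3$, and suppose some point meets at most two $\lambda$-edges. Integrate first over its position $z\in T_xM$. If it meets at most one, the integrand has degree at most two in $z$. If it meets two, ending at $z'$ and $z''$ (possibly equal), then Kontsevich's involution $z\mapsto z'+z''-z$ reverses the orientation and preserves $\lambda(z'-z)\lambda(z-z'')$. In either case the integral is zero.

There remain the terms in which the $\lambda$-edges form a trivalent graph on $\Sigma$, say with $|\Sigma|=2k$. No $\Phi$ is left at $x$, so such a term is a factor multiplying the sum over graphs on the other vertices. It carries $h^k$ and the integral of $3k$ forms $\lambda$ over a fiber of dimension $6k-4$. This integral is a 4-form on $M\times\B$.

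In an orthonormal frame that is parallel at the given point, $\lambda$ is a polynomial in $w$, $dw$ and $\mathcal R$. So the 4-form is an $SO(3)$-invariant quadratic polynomial in $\mathcal R$, that is, a universal multiple of $\tr\mathcal R^2$. It vanishes for even $k$, because $-\mathrm{id}_{T_xM}$ reverses the orientation of the fiber and the sign of each $\lambda$. Finally, $\int_M\tr\mathcal R^2$ is a nonzero constant multiple of $\delta S_\grav$. Summing over the graphs defines $c_1$.
\end{proof}

The series $c_1$ does not depend on $A$; it is the anomaly of \cite{AS94}. In \eqref{ren} we take $c(\hbar)=\frac{\dim G}{24}\hbar+2\pi h\,c_1(h)$.

\subsection{The master equation}
Write the zero-mode as $\sfa=\sfa^1+\sfa^2=e_jq^j+e^j\xi_j$. The coordinates $q^j$ and $\xi_j$ have degrees $0$ and $-1$, and $\delta$ treats them as constants. We have $\wh\sfa=\wh e_jq^j+\wh e^{\,j}\xi_j$ and $\Delta=\partial_{q^j}\partial_{\xi_j}$.

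\begin{defn}\label{def ext}
The (renormalized) \emph{extended partition function} is
\[ \check Z=\N\,e^{S/h}\,\F(\wh\sfa), \]
where
\begin{align*}
\N&=e^{\frac i\hbar S_{CS}}\,e^{\frac{\pi i}4\psi}\,e^{\frac i\hbar c(\hbar)\frac{S_\grav}{2\pi}}\,\tau^{1/2}(e_1,\dots,e_n),\\
S&=(F,\wh\sfa)+\tfrac12(\wh\sfa,D\wh\sfa).
\end{align*}
\end{defn}

The form $\check Z$ has total degree zero, so in each term the degree along $\B$ equals the degree in $\xi$. Its 0-form component, multiplied by $dq^1\cdots dq^n$, is $Z^\ren_A$. Since $F$ and $D\wh\sfa$ lie in $L^\perp$, we have $S=(F,\sfa)+\frac12(\sfa,\nabla\wh\sfa)$. Explicitly,
\begin{equation}\label{S}
S=\xi_j\zeta^j+(\sfa^2,\nabla\sfa^1)-\tfrac12(\sfa^2,\nabla K\nabla\sfa^2).
\end{equation}

\begin{thm}\label{thm dQME}
One has $\delta\check Z=h\Delta\check Z$.
\end{thm}

\begin{proof}
The derivations $\partial_{q^j}$ and $\ep\partial_{\xi_j}$ send $\wh\sfa$ to $u_j$ and $v_j$. We denote them by $\partial_{u_j}$ and $\partial_{v_j}$, so that $\ep\Delta=\partial_{u_j}\partial_{v_j}$.

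Put $Y=F+D\wh\sfa$. Then $Y\in L^\perp$ and $DY=[F,\wh\sfa]$. The pairings $(u_j,\wh\sfa)$ and $(v_j,\wh\sfa)$ are constant on $\B$, so \eqref{leibniz} gives $\partial_{u_j}S=(u_j,Y)$ and $\partial_{v_j}S=(v_j,Y)$. Applying Lemma \ref{lem homotopy}(c) to $Y$, we find that the form $X$ in \eqref{Stokes} is
\begin{equation}\label{X}
X=\ep\wh PY=u_j\,\partial_{v_j}S+v_j\,\partial_{u_j}S .
\end{equation}
Since $X-\ep Y\in L$, we get $(Y,\ep Y)=(Y,X)=2\,\partial_{u_j}S\,\partial_{v_j}S$. By \eqref{F} and \eqref{leibniz},
\begin{equation}\label{dS}
\ep\delta S=\tfrac12(Y,\ep Y)+\tfrac12(\ep F,[\wh\sfa,\wh\sfa])
=\partial_{u_j}S\,\partial_{v_j}S+\tfrac12(\ep F,[\wh\sfa,\wh\sfa]).
\end{equation}

The action $S_{CS}$ is locally constant on $\B$. So is $\frac\pi4\psi+\frac{\dim G}{24}\frac{S_\grav}{2\pi}$, by the variation formula for the eta invariant \cite{APS}, \cite[Section 2]{Wit89}; here we use that the connections are flat and their cohomology has constant rank. Moreover $\partial_{u_j}\partial_{v_j}S=(v_j,Du_j)=(e^j,\ep\nabla e_j)$. Lemma \ref{lem torsion} now gives
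\begin{equation}\label{dN}
\ep\delta\log\N=\partial_{u_j}\partial_{v_j}S+T(\ep F)+c_1\,\ep\delta S_\grav .
\end{equation}

When we combine \eqref{Stokes}, \eqref{X}, \eqref{dS} and \eqref{dN}, the bracket in \eqref{Stokes} cancels. We are left with
\begin{multline*}
\ep\delta\check Z=\N e^{S/h}\Big(\big(\partial_{u_j}\partial_{v_j}S+\tfrac1h\,\partial_{u_j}S\,\partial_{v_j}S\big)\F\\
+\partial_{u_j}S\,\partial_{v_j}\F+\partial_{v_j}S\,\partial_{u_j}\F+h\,\partial_{u_j}\partial_{v_j}\F\Big),
\end{multline*}
which is $h\,\partial_{u_j}\partial_{v_j}\check Z$.
\end{proof}

\section{The global partition function}

In this section we recall the definition of $Z^\glob$, construct $\Omega$, and prove the theorems of the introduction.

\subsection{Definition of $Z^{\mathrm{glob}}$}
We take the Berezin integral in $\xi$ to be linear over scalars placed on the left. We normalize it by $\int e^{\xi_j\vartheta^j/h}\,\mathcal D\xi=\vartheta^1\cdots\vartheta^n$ for odd $\vartheta^j$. Put
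\[ \widetilde Z=e^{-\xi_j\zeta^j/h}\,\check Z\big|_{q=0},\qquad
\mathsf p(\,\cdot\,)=\big(e^{h\,\partial_{\zeta^j}\partial_{\xi_j}}\,\cdot\,\big)\big|_{\zeta=0}. \]

\begin{defn}[{\cite[Sections 5.4 and 5.5]{MW1}}]\label{def glob}
The \emph{extended global partition function} is $\mathsf p\widetilde Z$, a form on $\Met$ with values in half-densities on $T^*[-1]\M'$. As usual, we identify it with its odd Fourier transform
\[ \check Z^{\glob,\ren}=\int e^{\xi_j\zeta^j/h}\,\mathsf p\widetilde Z\;\mathcal D\xi, \]
an $n$-form on $\M'\times\Met$. Its restriction to a fixed metric is $Z^{\glob,\ren}$.
\end{defn}

\begin{rem}
Let us check that these are the Feynman rules of \cite[Section 4.6]{MW1}. They are written there in terms of a connection $\delta+H$ preserving the Hodge decomposition, and are evaluated on harmonic $\delta A$. Edges carry $\sum(KH)^kK$, leaves carry $\sum(KH)^k\sfa$, and a special graph has weight $-\frac12(\sfa,HKH\sfa)$.

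At any one point of $\B$, a gauge transformation makes $\theta=0$, so that $\delta A$ is harmonic and $\nabla=\delta$. The operator $K(\delta+H)$ vanishes on $L^\perp$, and $P(\delta+H)$ vanishes on $L$. Hence $H$ may be replaced by $-\nabla$ in all three expressions. This gives \eqref{hats} and the last term of \eqref{S}. In \cite{MW1} the trees of form degree one are also discarded. These have at least two leaves $\sfa^1$, so they vanish at $q=0$ in any case. The sign in $\mathsf p$ is that of the weight $e^{\frac i\hbar\langle\zeta,\sfa^2\rangle}$ in the Berezin integral formulas of \cite[Sections 5.4 and 5.5]{MW1}.
\end{rem}

\subsection{The closed form and metric independence}\label{ss closed}
The $q^j$ are fiber coordinates on $\TT$, whose de Rham differential is $\bd=\delta+dq^j\partial_{q^j}$. Define
\begin{equation}\label{Omega}
\Omega=\int e^{\xi_jdq^j/h}\,\check Z\;\mathcal D\xi .
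\end{equation}

\begin{proof}[Proof of Theorem \ref{thm Omega}]
The integrand has total degree zero, so $\Omega$ is an $n$-form.

It does not depend on the frame $e_j$. Indeed, $(\sfa^2,\nabla\sfa^1)+\xi_jdq^j$ is the pairing of $\sfa^2$ with the covariant derivative on $\TT$ of the tautological section $\sfa^1$. The other terms of \eqref{S}, and $\wh\sfa$, are tensorial in $\sfa$. The determinant of a change of frame multiplies $\N$ and divides $\mathcal D\xi$. Since all ingredients are gauge covariant, the forms \eqref{Omega} glue over $\M'\times\Met$.

By the Leibniz rule and Theorem \ref{thm dQME},
\[ (\bd-h\Delta)\big(e^{\xi_jdq^j/h}\check Z\big)=e^{\xi_jdq^j/h}(\delta-h\Delta)\check Z=0 . \]
The Berezin integral kills the image of $\Delta$, so $\bd\Omega=0$.

On a fiber only the 0-form component of $\check Z$ survives, and $\Omega$ restricts to $Z^\ren_A$. On the zero-section, $\Omega$ restricts to $\int e^{\xi_j\zeta^j/h}\widetilde Z\,\mathcal D\xi$. In this integral, integration by parts replaces a factor $\zeta^j$ by $-h\partial_{\xi_j}$. The operator $\mathsf p$ obeys the same rule, $\mathsf p\circ\zeta^j=-h\,\mathsf p\circ\partial_{\xi_j}$, and it fixes expressions free of $\zeta$. By induction on the degree in $\zeta$, we may replace $\widetilde Z$ by $\mathsf p\widetilde Z$. So the restriction is $\check Z^{\glob,\ren}$.
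\end{proof}

\begin{proof}[Proof of Theorem \ref{thm metric}]
The form $\check Z^{\glob,\ren}$ is the restriction of a closed form. Over a path of metrics it equals $Z_t^{\glob,\ren}+h\,dt\wedge R^\glob_t$, and its closedness is \eqref{metric}. Any two metrics can be joined by a path.
\end{proof}

\subsection{Horizontality}
Now fix the metric and drop the constant factor \eqref{ren}. Expand by the number of loops:
\[ \check Z=\N\exp\big(h^{-1}W_0+W_1+hW_2+\cdots\big). \]
Here $W_0$ is $S$ plus the sum over trees. At $\xi=0$ it is the generating function of the $L_\infty$ operations, which vanish. So $W_0=\xi_j\mu^j+O(\xi^2)$, where the $\mu^j$ are 1-forms on $\M'$ depending on $q$. Put $\vartheta^j=dq^j+\mu^j$. In \eqref{Omega} every factor $h^{-1}$ comes with at least one $\xi$, and hence
\begin{equation}\label{leading}
\Omega=\N\big(e^{W_1|_{\xi=0}}\,\vartheta^1\cdots\vartheta^n+O(h)\big).
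\end{equation}

\begin{lem}\label{lem trees}
The forms $\vartheta^j$ vanish on the fibers of $\phi\colon\TT\to\M'$.
\end{lem}

\begin{proof}
Let $\sfb$ be the sum over rooted trees, that is, the solution of $\sfb=\wh\sfa-\frac12\wh K[\sfb,\sfb]$. Put $F'=F+D\sfb+\frac12[\sfb,\sfb]$. Lemma \ref{lem homotopy}(a) gives $\wh KF'=0$, so $F'\in L^\perp$. Root each tree of $\partial_{v_j}W_0$ at the leaf $v_j$ and use $(v_j,DL)=0$. This gives
\[ \partial_{v_j}W_0=(v_j,Y+\tfrac12[\sfb,\sfb])=(v_j,F')=(e^j,\ep F'). \]

Now set $\xi=0$. Then $\sfb=\beta+\theta'$, with $\beta$ as in \eqref{beta} and $\theta'$ a 1-form along $\M'$. The form $F'$ is the curvature of $A+\beta+\theta+\theta'$. Add $dq^k\partial_{q^k}\beta$ to its mixed component to obtain
\[ \chi=\bd(A+\beta)+d_{A+\beta}(\theta+\theta'). \]
Since $\partial_{q^k}\beta\in e_k+L$, we have shown that $K\chi=0$ and $P\chi=\vartheta^je_j$. On a vector tangent to a fiber of $\phi$, the value of $\chi$ is $d_{A+\beta}$-exact. By \eqref{slice} it is zero.
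\end{proof}

\begin{proof}[Proof of Theorem \ref{thm horiz}]
By Lemma \ref{lem trees}, the $\nabla^G$-horizontal lift of a vector $\mathsf v$ is $\mathsf v-\mu^j(\mathsf v)\partial_{q^j}$. It acts on fiberwise volume forms by the Lie derivative, so
\[ \nabla^GZ=\delta Z-\partial_{q^j}(\mu^jZ). \]
The 1-form component of $\check Z$ is $(h^{-1}\xi_j\mu^j+\mathsf r)Z$, where $\mathsf r$ is the 1-form component of $W_1+hW_2+\cdots$. In form degree one, Theorem \ref{thm dQME} therefore reads $\nabla^GZ=h\Delta(\mathsf rZ)$. This is (b), with $R_1=\mathsf rZ$.

Since $\Omega$ is closed, any homotopy $\mathsf j_t\colon H^1_A\to\TT$ satisfies
\[ \mathsf j_1^*\Omega-\mathsf j_0^*\Omega=\bd\sigma,\qquad \sigma=\int_0^1\iota_{\partial_t}\mathsf j^*\Omega\;dt . \]
Write $\sigma=\sigma^k\iota_{\partial_{q^k}}d^nq$. Then $\bd\sigma=\Delta(\xi_k\sigma^k)\,d^nq$.

For (a), take $\mathsf j_t(\sfa)=\big(\phi(A,t\alpha),B_t((1-t)\alpha+\sfa)\big)$, where $B_t$ is the differential of $\phi(A,-)$ at $t\alpha$. Then $\mathsf j_0$ and $\mathsf j_1$ map into fibers, and we get (a) with $R=h^{-1}\xi_k\sigma^k$.

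For (c), let $\mathsf j_t(\sfa)$ be the point over $\phi(A,t\sfa)$ that has the same image under $\phi$ as $(A,\sfa)$. Then $\mathsf j_0$ is the inclusion of the fiber, and $\mathsf j_1$ is $\phi(A,-)$ followed by the zero-section. We get (c) with $R_2=-h^{-1}\xi_k\sigma^k$. The paths $t\mapsto\mathsf j_t(\sfa)$ lie in fibers of $\phi$, so $\sigma=O(h)$ by \eqref{leading} and Lemma \ref{lem trees}.
\end{proof}

\appendix
\section{Proofs of the analytic lemmas}\label{app}

\subsection{Kernels of odd class operators}
Let $\Psi^m$ denote the smooth families over $\B$ of classical pseudodifferential operators on $M$ of order at most $m$ and of \emph{odd class}. This means that the symbol of degree $j$ has parity $(-1)^j$. The class contains the differential operators and $\Gr$, and it is closed under composition. We use the following standard facts, see \cite[Sections 3 and 7]{KV95} and \cite[Section 1]{Gru05}.

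In a chart, put $z=x-y=rw$ with $|w|=1$, and write kernels in terms of $dz$, $dy$ and forms on $\B$. For $\mathsf O\in\Psi^m$ with $m<0$, the coefficients of the kernel have an expansion
\begin{equation}\label{expansion}
\sum_{j\ge-3-m}k_j(y,z),\qquad k_j(y,-z)=(-1)^{j+1}k_j(y,z).
\end{equation}
Here $k_j$ is homogeneous of degree $j$ in $z$ and is the Fourier transform of the symbol of degree $-3-j$.\footnote{The coefficient of a logarithm would be a homogeneous polynomial of degree $j$ and parity $(-1)^{j+1}$, so there are no logarithms.} The remainder after $k_J$ is of class $C^J$ for $J\ge0$. Its value at $z=0$ is the \emph{regular part} of the kernel. The function $\operatorname{Tr}\mathsf O(\square+P)^{-s}$ is holomorphic at $s=0$, and its value there is the integral of the trace of the regular part.

In particular, $r^2$ times the kernel is smooth on $C_2\times\B$, and for $m\le-3$ so is the kernel itself. We add two observations.
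\begin{enumerate}[(i)]
\item The forms $dz^j=w^jdr+r\,dw^j$ pull back to zero on $\partial C_2$.
\item If the principal symbol acts on forms by a sum of products of contractions, then the leading term of \eqref{expansion} contains no $dy$. Indeed, the kernel of the identity is a multiple of $dz^1dz^2dz^3$.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem boundary}}\leavevmode

\textbf{Step 1.} (Trivial coefficients.) Let $\wh K_0$ and $\eta_0$ be built from the trivial flat line bundle, with $\nabla=\delta$. The proof of Lemma \ref{lem homotopy} applies, with $F=0$ and with harmonic forms of all degrees in $\wh P$. It shows that $(d+\delta)\eta_0$ extends smoothly across the diagonal.

Fix $(y_0,b_0)\in M\times\B$ and use normal coordinates for $g_{b_0}$ at $y_0$. By \eqref{Khat}, the component of $\wh K_0$ of degree $k$ along $\B$ lies in $\Psi^{-1-k}$. So \eqref{expansion} has only three unbounded terms:
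\begin{itemize}
\item The term with $k=0$, $j=-2$ is the solid angle form $\omega$ of the Euclidean metric $g_b(y_0)$.
\item The term with $k=0$, $j=-1$ is linear in the first derivatives of the metric. It vanishes at $(y_0,b_0)$.
\item The term $\nu$ with $k=1$, $j=-1$ contains no $dy$, by (ii). The leading order of $(d+\delta)\eta_0$ gives $d_z\nu=-\delta\omega$, and that of $d^*\wh K_0=0$ gives $d_z^*\nu=0$.
\end{itemize}
At $(y_0,b_0)$ we have $\lambda=\omega+\nu'+(\text{terms without }dz)$, where
\[ \nu'=\frac{1}{8\pi r^3}\,\varepsilon_{ijk}\,z^i(\delta g\,z)^jdz^k . \]
The form $\nu'$ satisfies the same two equations as $\nu$. The first holds because $\lambda$ is closed. The second holds because $z/r^3$ and $\delta g\,z$ are gradients, so their cross product has no divergence. Thus $\nu-\nu'$ has harmonic coefficients, homogeneous of degree $-1$, and equals $a_jdz^j/r$ with constant $a_j$. Being closed, it is zero.

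It follows that $\eta_0-\lambda$ has bounded coefficients along $y=y_0$, $b=b_0$. Since $r^2\eta_0$ is smooth on $C_2\times\B$ and $(y_0,b_0)$ is arbitrary, $\eta_0$ is smooth there. By (i), the form $\eta_0|_{\partial C_2}-\lambda$ is annihilated by the vertical vectors of the sphere bundle. So is its differential, which is pulled back from the diagonal. Hence $\eta_0|_{\partial C_2}-\lambda$ is pulled back from $M\times\B$.

\textbf{Step 2.} (Twisted coefficients.) Over a ball in $M$, choose a gauge in which $A=0$ for all $b$. Then $[\nabla,d^*]=[\delta,d^*]+E$, where $E=[\ad_\theta,d^*]$ is a contraction with the gradient of $\ad_\theta$ and has order zero. By \eqref{Khat}, over this ball,
\[ \wh K\equiv\wh K_0\otimes\mathrm{id}-KE\Gr\pmod{\Psi^{-4}} . \]
The kernel of $KE\Gr\in\Psi^{-3}$ is a 1-form along $M\times M$. By (ii), its leading term is a combination of the $dz^j$. So $\eta-\eta_0\cdot\mathrm{id}$ is smooth on $C_2\times\B$, and by (i) its boundary value is pulled back from $M\times\B$. This proves that $\eta|_{\partial C_2}=\lambda\cdot\mathrm{id}+\rho$.

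Every term of \eqref{expansion} is odd under $(r,w)\mapsto(-r,-w)$. The even part $\rho$ of the boundary value is therefore the regular part. It is antisymmetric in the Lie algebra indices by Lemma \ref{lem homotopy}(b). This proves (a).

\textbf{Step 3.} (Short loops.) By \eqref{Deta} and (a), the form $\kappa$ is smooth on $C_2\times\B$. Since $\lambda$ is closed, $D\rho$ is the boundary value of $D\eta$. So (b) amounts to showing that the boundary value of $\kappa$ is its defining integral with $y=x$.

Let $\sigma$ be a test form on $C_2$. Put $\chi_t=\chi(\mathrm{dist}(x,y)/t)$, where $\chi$ is a cutoff function equal to $1$ near $0$. By Stokes' theorem and dominated convergence,
\[ \lim_{t\to0}\int_{C_2}d\chi_t\,\kappa\,\sigma=\int_{\partial C_2}\kappa\,\sigma . \]
Now insert the definition of $\kappa$ and repeat the argument on $C_3$. The same limit becomes the sum of the integrals over the two faces on which $x=y$. The face $\{x,y\}$ gives the defining integral with $y=x$, paired with $\sigma$. On the face $\{x,y,p\}$ the point $p$ meets at most two forms $\lambda$. The integral over $p$ then vanishes, by degree or by the involution $p\mapsto x+y-p$. \qed

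\subsection{Proof of Lemma \ref{lem torsion}}
Both sides are 1-forms on $\B$, and they transform in the same way under a change of frame. We check the identity separately along $\Met$ and along $\M'$.

Along $\Met$, choose $e_j$ with constant cohomology classes. The left hand side vanishes, because in odd dimension the torsion is a metric independent element of the determinant line \cite{RS71}, \cite{BZ92}. The right hand side vanishes because $\nabla e_j$ is exact and $\delta A=0$.

Along $\M'$, choose an $L^2$-orthonormal frame. Then $(e^j,\ep\nabla e_j)$ is the trace of a skew matrix, hence zero. By the definition of the torsion,
\[ \log\tau^{1/2}(e_1,\dots,e_n)=\frac14\sum_{p=0}^2(-1)^p\log{\det}'\big(d^*d|_{\Omega^p}\big). \]
Choose a gauge with $\theta=0$ at the given point, so that $\dot A=\ep\delta A$ is the mixed component of $\ep F$. The variations of $d$ and of $d^*$ contribute equally to the zeta function of $d^*d|_{\Omega^p}$, whose variation is therefore $-2s\operatorname{Tr}_{\Omega^p}K\ad_{\dot A}(\square+P)^{-s}$. With our sign conventions, the supertrace of an operator with smooth kernel $k$ is $\int_M\tr k(x,x)$, as one sees on kernels of rank one. Since $\rho$ is the regular part of $\eta$, we obtain
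\[ \ep\delta\log\tau^{1/2}
=\tfrac12\operatorname{Str}K\ad_{\dot A}(\square+P)^{-s}\Big|_{s=0}
=\tfrac12\int_M\rho^{ab}f_{bca}\dot A^c=T(\ep F). \]
\qed

\end{document}
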